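\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\tX}{\widetilde{\mathcal{X}}}
\newcommand{\tm}{\widetilde{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\e}{\epsilon}
\newcommand{\todist}{\xrightarrow{\ \mathrm{d}\ }}
\newcommand{\eqdist}{\overset{\mathrm{d}}{=}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
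\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Fine-scale statistics for $\mathbb{Q}^n$ without Ratner's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aggarwal, Ghosh and Marklof recently determined the local statistics of the rational points in $\mathbb{R}^n$ whose denominators lie in a short window $[Q-\Delta,Q]$. They deduce them from an equidistribution theorem for slowly expanding horospheres, proved by means of Ratner's measure classification and an extension of a theorem of Dani and Margulis. We give a short proof of the equidistribution theorem and of the limit laws, under the same hypotheses. A union bound shows that, under any limit measure, the probability of finding a non-trivial lattice vector in a box is at most a constant times the volume of the box. Together with horospherical invariance and the mean ergodic theorem, this inequality determines the measure.
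\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple proof of the limit theorems of Aggarwal, Ghosh and Marklof \cite{AGM} for the multiset
\begin{equation}
\cF_{Q,\Delta}=\Big\{\frac pq : p\in\Z^n,\ q\in\N,\ Q-\Delta\le q\le Q\Big\},
\end{equation}
in which every pair $(p,q)$ contributes one point. For $\Delta$ proportional to $Q$, the subject goes back to Hall's work on Farey fractions \cite{Hall}, which Marklof \cite{Marklof2013} extended to all dimensions. The results of \cite{AGM} concern much shorter windows, and describe $\cF_{Q,\Delta}$ in a region of size $\e>0$ around a fixed point $\alpha\in\R^n$. Throughout, limits are taken along an arbitrary sequence of triples $(Q,\Delta,\e)$ such that
\begin{equation}\label{scaling}
\Delta\to\infty,\qquad \frac{\Delta}{Q}\to0,\qquad \e\Delta^{1/n}\to\sigma\in(0,\infty].
\end{equation}
We speak of the \emph{rational case} if $\alpha\in\Q^n$ and $\sigma<\infty$, and then write $\alpha=p_0/q_0$ with $q_0\in\N$ and $\gcd(p_0,q_0)=1$. If $\alpha\notin\Q^n$ or $\sigma=\infty$, we speak of the \emph{generic case}. The three theorems below are Theorems 1.1--1.3 of \cite{AGM}. Our contribution is the proof.

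\subsection{Gap statistics}

Let $n=1$ and let $\cD$ be a bounded interval of positive length. List the points of $\cF_{Q,\Delta}$ in $\alpha+\e\cD$ as $x_1\le\dots\le x_N$, and let $P_N(s)$ be the proportion of indices $j<N$ with $Q\Delta(x_{j+1}-x_j)>s$.

\begin{thm}\label{thm:gaps}
There are a continuous probability density $p$ and piecewise continuous probability densities $p_{0,\cD}$ on $\R_{\ge0}$ such that, under \eqref{scaling} and for all $s\ge0$,
\begin{equation}
P_N(s)\to
\begin{cases}
\int_s^\infty p_{0,q_0\sigma\cD}(t)\,dt & \text{in the rational case,}\\[3pt]
\int_s^\infty p(t)\,dt & \text{in the generic case.}
\end{cases}
\end{equation}
\end{thm}

\subsection{Counting statistics in arbitrary dimension}

Now let $n\ge1$. Let $\cA,\cD\subset\R^n$ be bounded sets whose boundaries are Lebesgue null, with $\vol(\cD)>0$. For $\theta$ uniformly distributed in $\alpha+\e\cD$, put
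\begin{equation}
E_Q(k,\cA)=\PP\big(|\cF_{Q,\Delta}\cap(\theta+Q^{-1}\Delta^{-1/n}\cA)|=k\big).
\end{equation}
The limits are described by two random affine lattices of covolume one in $\R^{n+1}$. The first, $\Lambda$, is Haar distributed. To obtain the second, $\Lambda_{0,\cD}$, choose $w$ uniformly in $\cD$, then a uniformly random lattice having $(w,0)$ as a primitive vector, and then a uniformly random translate of that lattice. Precise definitions are given in Sections \ref{sec:unique} and \ref{sec:main}.

\begin{thm}\label{thm:count}
Under \eqref{scaling} we have, for all $k\in\Z_{\ge0}$,
\begin{equation}
E_Q(k,\cA)\to
\begin{cases}
\PP\big(|\Lambda_{0,q_0\sigma\cD}\cap(\cA\times[-1,0])|=k\big) & \text{in the rational case,}\\[3pt]
\PP\big(|\Lambda\cap(\cA\times[-1,0])|=k\big) & \text{in the generic case.}
\end{cases}
\end{equation}
\end{thm}

As in \cite{Marklof2013,AGM}, this follows from an equidistribution theorem in the space of affine lattices, stated here as Theorem \ref{thm:dyn}. To our knowledge, the only previous proof of that theorem is the one in \cite{AGM}. It uses Ratner's measure classification, the non-divergence and linearisation theorems of Dani and Margulis \cite{DM}, a multi-parameter extension of their equidistribution theorem, a theorem of Shah \cite{Shah}, and mixing. Rational $\alpha$, irrational $\alpha$ and $\sigma=\infty$ are handled there by three different arguments.

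We use none of these results. The main observation is that a union bound over fractions controls the probability that the limiting lattice has a non-trivial vector in a box, with a constant that does not depend on the shape of the box. The translates of a limit measure by a diagonal group therefore form a tight family. An equicontinuity argument, due to Coud\`ene \cite{Coudene} for horocycle flows on compact spaces, then identifies the measure. This treats the generic and rational cases together, except for the rational case in dimension one, which is a direct computation.

Besides standard facts on weak convergence, the proof of Theorem \ref{thm:dyn} quotes only the finiteness of the volume of $\SL_d(\R)/\SL_d(\Z)$, Mahler's compactness criterion, von Neumann's mean ergodic theorem and van der Corput's second derivative estimate.

\subsection{Point processes}

With $\theta$ as above, consider the point process
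\begin{equation}
X_Q=\sum_{Q-\Delta\le q\le Q}\ \sum_{p\in\Z^n}\delta_{Q\Delta^{1/n}(p/q-\theta)}.
\end{equation}
Let $X$ be the sum of $\delta_x$ over all $(x,y)\in\Lambda$ with $x\in\R^n$ and $-1\le y\le0$. Define $X_{0,\cD}$ in the same way from $\Lambda_{0,\cD}$.

\begin{thm}\label{thm:process}
Under \eqref{scaling}, and with respect to the vague topology, $X_Q\todist X_{0,q_0\sigma\cD}$ in the rational case and $X_Q\todist X$ in the generic case.
\end{thm}

\subsection*{Plan of the paper}

Section \ref{sec:unique} proves the uniqueness theorem that replaces measure classification. Section \ref{sec:main} states the equidistribution theorem and outlines its proof, which occupies Sections \ref{sec:union}--\ref{sec:one}. The three theorems above are deduced in Section \ref{sec:stat}. We do not reprove the generalised Dani--Margulis theorem of \cite{AGM}, which is no longer needed, and we do not revisit the application to directions of lattice points given there.

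\section{A uniqueness theorem for horospherical measures}\label{sec:unique}

We write points of $\R^{n+1}$ as $(x,y)\in\R^n\times\R$, call $y$ the \emph{height}, and call vectors of height zero \emph{horizontal}. A \emph{box} is a set
\begin{equation}
B=M(-1,1)^n\times(-h,h),\qquad M\in\GL_n(\R),\quad h>0.
\end{equation}
Let $G=\SL_{n+1}(\R)$, let $\X=G/\SL_{n+1}(\Z)$ be the space of lattices of covolume one, and let $U\subset G$ be the group of shears
\begin{equation}
u(s):(x,y)\mapsto(x+ys,y),\qquad s\in\R^n.
\end{equation}

For $v\in\R^{n+1}$, let $G_v$ be the stabiliser of $v$ in $G$. If $v\neq0$, let $\X_v$ be the set of lattices in $\X$ having $v$ as a primitive vector. This is a closed $G_v$-orbit, isomorphic to $(\SL_n(\R)\ltimes\R^n)/(\SL_n(\Z)\ltimes\Z^n)$. For $v=0$ we put $\X_0=\X$. In both cases $\X_v$ carries a unique $G_v$-invariant probability measure $m_v$. It has full support in $\X_v$, and $g_*m_v=m_{gv}$ for $g\in G$. If $v$ is horizontal, then $U\subset G_v$.

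\begin{thm}\label{thm:unique}
Let $v$ be horizontal, and assume that $v=0$ or $n\ge2$. Let $\mu$ be a $U$-invariant probability measure on $\X_v$. Suppose that there is a constant $C$ such that
\begin{equation}\label{boxbound}
\mu\{L: L\cap B\not\subset\R v\}\le C\vol(B)\qquad\text{for every box }B.
\end{equation}
Then $\mu=m_v$.
\end{thm}

\begin{rem}
Statements of this kind also follow from the classification theorems of Dani \cite{Dani} and Ratner. The point of \eqref{boxbound} is that it permits a direct proof. Step 1 below is the textbook proof of the Mautner phenomenon, cf.\ \cite{Moore,BM}. Step 2 is the argument of Coud\`ene \cite{Coudene}, a relative of Margulis's thickening; see \cite{Schapira} for a short proof of unique ergodicity in a non-compact setting. Renormalisation is likewise combined with non-divergence in work on effective equidistribution, such as \cite{KM,McAdam}.
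\end{rem}

\begin{proof}
The matrices $\diag(M,1)$ with $M\in\SL_n(\R)$ normalise $U$ and map boxes to boxes of the same volume. We may therefore assume that $v=0$ or $v=e_1$. Put $m=m_v$, $\kappa=\dim\R v<n$, and
\begin{equation}
b_t=\diag\big(I_\kappa,\ tI_{n-\kappa},\ t^{\kappa-n}\big)\in G_v,\qquad t\ge1.
\end{equation}
Fix $f\in C_c(\X_v)$ and define
\begin{equation}
F_t(L)=\int_{[0,1]^n}f\big(b_tu(s)L\big)\,ds .
\end{equation}
Conjugating $u(s)$ by $b_t$ multiplies each coordinate of $s$ by at least $t$. Thus $F_t(b_t^{-1}L)$ is the average of $f(u(s)L)$ over a cuboid with all sides at least $t$. In particular,
\begin{equation}\label{average}
\mu(f)=\int F_t(b_t^{-1}L)\,d\mu(L).
\end{equation}

\medskip
\textbf{Step 1: $F_t\to m(f)$ in $L^2(m)$.}
Since $b_t$ preserves $m$, this follows from the mean ergodic theorem once we know that every $U$-invariant $\varphi\in L^2(m)$ is constant.

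For $\kappa<i\le n$, consider the copy of $\SL_2(\R)$ in $G_v$ acting on the coordinates $i$ and $n+1$. On this group, $\psi(g)=\langle g\varphi,\varphi\rangle$ is continuous, and constant on the double cosets of the upper unipotent subgroup. The matrices with a given lower left entry $c\ne0$ form one such double coset. Letting $c\to0$, we get $\psi(a)=\psi(I)$, that is $a\varphi=\varphi$, for all diagonal $a$. If $w$ is lower unipotent, then $\psi(w)=\psi(awa^{-1})$, and $awa^{-1}$ can be made arbitrarily close to $I$. Hence $w\varphi=\varphi$, and $\varphi$ is fixed by the whole copy of $\SL_2(\R)$. These copies and $U$ generate $G_v$, so $\varphi$ is constant.

\medskip
\textbf{Step 2: $F_t\to m(f)$ uniformly on compact sets.}
Let $g\in G_v$ be close to $I$, and let $s\in[0,1]^n$. Write the first $n$ rows of $u(s)g$ as $(M\ \ c)$ with $M\in\GL_n(\R)$, and put $s'=M^{-1}c$. Then
\begin{equation}
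u(s)g=w\,u(s'),
\end{equation}
where $w\in G_v$ preserves the line $\R e_{n+1}$. The pair $(w,s')$ is a smooth function of $(g,s)$, equal to $(I,s)$ when $g=I$. So, as $g\to I$, we have $w\to I$ uniformly in $s$, and the map $s\mapsto s'$ tends to the identity in $C^1([0,1]^n)$.

The non-zero off-diagonal entries of $w$ lie in the columns $\kappa+1,\dots,n$, where $b_t$ has its largest entry. Hence conjugation by $b_t$ does not increase the absolute value of any entry of $w-I$. The uniform continuity of $f$ and the change of variables $s\mapsto s'$ now give
\begin{equation}
F_t(gL)=\int_{[0,1]^n}f\big((b_twb_t^{-1})\,b_tu(s')L\big)\,ds=F_t(L)+o(1)\qquad(g\to I),
\end{equation}
uniformly in $t\ge1$ and $L\in\X_v$. The family $(F_t)$ is thus equicontinuous. As $m$ has full support, the convergence in Step 1 is locally uniform.

\medskip
\textbf{Step 3: Conclusion.}
For $0<\delta<1$, let $K$ be the set of lattices in $\X_v$ with no non-zero vector in $(-\delta,\delta)^{n+1}$. It is compact by Mahler's criterion. A lattice in $\X_v$ meets $\R v$ in $\Z v$, which has no non-zero point in this cube. Therefore $b_t^{-1}L\notin K$ implies $L\cap B\not\subset\R v$ for the box $B=b_t(-\delta,\delta)^{n+1}$. By \eqref{boxbound} and \eqref{average},
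\begin{equation}
|\mu(f)-m(f)|\le\sup_K|F_t-m(f)|+2\|f\|_\infty\,C(2\delta)^{n+1}.
\end{equation}
Let $t\to\infty$, and then $\delta\to0$.
\end{proof}

\section{Limit measures of slowly expanding horospheres}\label{sec:main}

Let $\tX=(G\ltimes\R^{n+1})/(\SL_{n+1}(\Z)\ltimes\Z^{n+1})$ be the space of translates of lattices in $\X$. The natural projection $\pi:\tX\to\X$ is proper, and its fibre over $L$ is the torus $\R^{n+1}/L$. Let $\tm_v$ be the law of $L+z$, where $L$ has law $m_v$ and $z$ is uniform in $\R^{n+1}/L$. Thus $\tm_0$ is the Haar probability measure on $\tX$. The random affine lattices $\Lambda$ and $\Lambda_{0,\cD}$ of the introduction have laws $\tm_0$ and $\vol(\cD)^{-1}\int_\cD\tm_{(w,0)}\,dw$, respectively.

For $\xi\in\R^n$, put $\theta=\alpha+\e\xi$ and
\begin{equation}\label{lattices}
\begin{split}
L_Q=L_Q(\xi)&=\big\{\big(\Delta^{1/n}(p-q\theta),\,q/\Delta\big):(p,q)\in\Z^n\times\Z\big\},\\
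\Lambda_Q=\Lambda_Q(\xi)&=L_Q(\xi)-(0,Q/\Delta).
\end{split}
\end{equation}
The following is the main dynamical result of \cite{AGM}.

\begin{thm}\label{thm:dyn}
Assume \eqref{scaling}, and let $\xi$ be a random vector whose law $\lambda$ is absolutely continuous with respect to Lebesgue measure.
\begin{enumerate}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\item In the generic case, the law of $\Lambda_Q(\xi)$ converges weakly to $\tm_0$.
\item In the rational case, it converges weakly to
\begin{equation}\label{limit}
\int_{\R^n}\tm_{(q_0\sigma\xi,0)}\,d\lambda(\xi).
\end{equation}
\end{enumerate}
Moreover, the measure \eqref{limit} converges weakly to $\tm_0$ as $\sigma\to\infty$.
\end{thm}

\begin{rem}
In \cite[Thm.~3.1]{AGM}, the limit in (ii) is expressed through the orbit of $x=u(-\alpha)\Z^{n+1}$ under $\widetilde H=G_{e_{n+1}}\ltimes\R^{n+1}$. Since $q_0e_{n+1}$ is a primitive vector of $x$, this orbit is $\pi^{-1}(\X_{q_0e_{n+1}})$. It is therefore closed, and its invariant probability measure is $\tm_{q_0e_{n+1}}$. The limit in \cite{AGM} is the $\lambda$-average of the images of this measure under matrices in $G$ sending $e_{n+1}$ to $-(\sigma\xi,0)$. As $\tm_{-v}=\tm_v$, this is \eqref{limit}. The remaining assertion of \cite[Thm.~3.1]{AGM}, that $(\alpha,\sigma)$ and $(0,q_0\sigma)$ give the same limit, can be read off from \eqref{limit}.
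\end{rem}

\begin{rem}
For $n=1$ and $\e\ge\Delta^{-1+\delta}$, the equidistribution of $L_Q$ is known from the work of Hejhal \cite{Hejhal} and Str\"ombergsson \cite{Strombergsson} on pieces of closed horocycles. Shah and Yang \cite{SY} studied the critical rate $\e=\Delta^{-1/n}$, for submanifolds and in more general homogeneous spaces, by methods that rest on Ratner's theorem.
\end{rem}

In the rational case, the pair $(p_0,q_0)$ produces a primitive vector of $L_Q$ that stays bounded. We denote it and its limit by
\begin{equation}
v_Q(\xi)=\big(-q_0\e\Delta^{1/n}\xi,\ q_0/\Delta\big),\qquad v(\xi)=(-q_0\sigma\xi,0).
\end{equation}
In the generic case we set $v_Q=v=0$. Then $L_Q\in\X_{v_Q}$ in both cases, and both (i) and (ii) assert that the limit is $\int\tm_{v(\xi)}\,d\lambda(\xi)$. The proof has three steps.

\subsection*{Step A: A union bound}
In Section \ref{sec:union} we prove the following estimate.

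\begin{prop}\label{prop:union}
Assume \eqref{scaling}, and let $\xi$ be uniformly distributed in a cube with sides parallel to the axes. Then, for every box $B$,
\begin{equation}
\limsup\PP\big(L_Q\cap B\not\subset\R v_Q\big)\le2^n\vol(B).
\end{equation}
\end{prop}

\subsection*{Step B: Identification of the limit}
The constant $2^n$ does not depend on the cube, so the bound survives conditioning on $\xi$ in the limit. Theorem \ref{thm:unique} then gives the limit law of $L_Q$. To pass to $\Lambda_Q$ we use invariance under horizontal translations, an idea taken from \cite[\S4]{AGM}. This is done in Section \ref{sec:limit}.

\subsection*{Step C: The rational case in dimension one}
Here the limiting lattice has a horizontal vector, and the orbits of horizontal translations on the fibre are closed circles. The unique ergodicity on fibres invoked in \cite[\S4]{AGM} therefore fails in this one case, and a further argument is needed. We give it in Section \ref{sec:one}.

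\section{A union bound}\label{sec:union}

\begin{proof}[Proof of Proposition \ref{prop:union}]
Write $B=A\times(-h,h)$. The point $\theta$ is uniform in a cube $J$ whose side $\ell$ is a fixed multiple of $\e$. If $L_Q\cap B\not\subset\R v_Q$, then $B$, being convex and symmetric, contains a primitive vector of $L_Q$ outside $\R v_Q$ of non-negative height. For large $\Delta$ this height is not zero. So there is a reduced fraction $p/q$ with
\begin{equation}\label{event}
q\theta-p\in\Delta^{-1/n}A,\qquad1\le q<h\Delta,
\end{equation}
and with $p/q\ne\alpha$ if $\sigma<\infty$. Call a fraction \emph{admissible} if it has these properties for some $\theta\in J$, and let $q_*$ be the least admissible denominator (infinite if there is none). Then
\begin{equation}\label{qstar}
q_*\ell^n\Delta\to\infty.
\end{equation}
Indeed, if $\sigma=\infty$ then $\ell^n\Delta\to\infty$. If $\sigma<\infty$, then $\ell^n\Delta$ has a positive limit, and admissible fractions satisfy $0<|p/q-\alpha|=O(\Delta^{-1/n})$, which forces $q_*\to\infty$.

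\medskip
\textbf{Case 1: $n\ge2$.}
The vector $q\theta$ is uniform in a cube of side $q\ell$. Its reduction modulo $\Z^n$ therefore has density at most $(1+(q\ell)^{-1})^n\le2^n(1+(q\ell)^{-n})$. Summing over $q$ in \eqref{event}, we bound the probability by
\begin{equation}
\frac{2^n\vol(A)}{\Delta}\sum_{q_*\le q<h\Delta}\big(1+(q\ell)^{-n}\big)\le2^n\vol(A)\Big(h+\frac{2}{q_*\ell^n\Delta}\Big).
\end{equation}
The claim follows from \eqref{qstar}.

\medskip
\textbf{Case 2: $n=1$.}
Write $A=(-r,r)$. Since $\vol(B)=4rh$, we may assume that $2rh<1$. Centre an interval of length $1/(qh\Delta)$ at each admissible $p/q$. These intervals are disjoint, for the same reason as Ford circles:
\begin{equation}
\Big|\frac pq-\frac{p'}{q'}\Big|\ge\frac1{qq'}>\frac1{2qh\Delta}+\frac1{2q'h\Delta}.
\end{equation}
Condition \eqref{event} confines $\theta$ to the concentric subinterval of relative length $2rh$. Each interval meets $J$ and, by \eqref{qstar}, has length at most $1/(q_*h\Delta)=o(\ell)$. Their total length is thus at most $(1+o(1))\ell$, and the probability is at most $2rh+o(1)$.
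\end{proof}

\section{Identification of the limit}\label{sec:limit}

We now prove (i) and (ii) of Theorem \ref{thm:dyn}. Every absolutely continuous probability measure is a limit, in total variation, of finite convex combinations of uniform measures on closed axis-parallel cubes not containing $0$. So we may assume that $\xi$ is uniform in one such cube $D$. Then $v_Q\to v$ uniformly on $D$, and in the rational case these vectors stay in a compact subset of $\R^{n+1}\smallsetminus\{0\}$.

\medskip
\textbf{Step 1: Tightness.}
For small $\delta$, the cube $(-\delta,\delta)^{n+1}$ contains no non-zero point of $L_Q\cap\R v_Q=\Z v_Q$. By Proposition \ref{prop:union}, it contains a non-zero point of $L_Q$ with probability at most $2^n(2\delta)^{n+1}+o(1)$. By Mahler's criterion and the properness of $\pi$, the laws of $(\xi,\Lambda_Q)$ are tight. Pass to any subsequence along which
\begin{equation}
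(\xi,\Lambda_Q)\todist(\xi,\Lambda_\infty),
\end{equation}
and put $L_\infty=\pi(\Lambda_\infty)$. It suffices to show that $\Lambda_\infty$ has law $\int\tm_{v(\xi)}\,d\lambda(\xi)$.

\medskip
\textbf{Step 2: Invariance.}
Put $R=\e\Delta^{1+1/n}$, so that $R\to\infty$. By \eqref{lattices},
\begin{equation}
L_Q(\xi-s/R)=u(s)L_Q(\xi),\qquad\Lambda_Q(\xi-s/R)=u(s)\Lambda_Q(\xi)+(sQ/\Delta,0).
\end{equation}
Shifting $\xi$ by $o(1)$ changes its law by $o(1)$ in total variation. Take $s$ fixed in the first identity, and $s=z\Delta/Q\to0$ with $z$ fixed in the second. In the limit we obtain, for all $s,z\in\R^n$,
\begin{equation}\label{invariance}
(\xi,u(s)L_\infty)\eqdist(\xi,L_\infty),\qquad(\xi,\Lambda_\infty+(z,0))\eqdist(\xi,\Lambda_\infty).
\end{equation}

In the next two steps we exclude the rational case with $n=1$. Thus $\dim\R v(\xi)<n$.

\medskip
\textbf{Step 3: The lattice.}
Let $\mu_\xi$ be the conditional law of $L_\infty$ given $\xi$. Applying \eqref{invariance} to a countable dense set of $s$, we see that $\mu_\xi$ is $U$-invariant for almost every $\xi$.

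Consider pairs $(v,L)$ in $\{0\}\times\X$ in the generic case, and in $(\R^{n+1}\smallsetminus\{0\})\times\X$ in the rational case. The condition $L\in\X_v$ is closed, because a convergent sequence of integer coordinate vectors is eventually constant. The condition $L\cap B\not\subset\R v$ is open, because $B$ is open. Since $(\xi,v_Q,L_Q)\todist(\xi,v(\xi),L_\infty)$, the portmanteau theorem shows that $L_\infty\in\X_{v(\xi)}$ almost surely. Combined with Proposition \ref{prop:union} for an arbitrary open subcube $D'\subset D$, it also gives
\begin{equation}
\int_{D'}\mu_\xi\{L:L\cap B\not\subset\R v(\xi)\}\,d\xi\le2^n\vol(B)\vol(D').
\end{equation}
Hence, for almost every $\xi$,
\begin{equation}\label{conditional}
\mu_\xi\{L:L\cap B\not\subset\R v(\xi)\}\le2^n\vol(B).
\end{equation}
One null set serves for all boxes with rational $M$ and $h$, and so, by approximation from outside, for all boxes. Theorem \ref{thm:unique} yields $\mu_\xi=m_{v(\xi)}$ for almost every $\xi$.

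\medskip
\textbf{Step 4: The translation.}
Letting $h\to0$ in \eqref{conditional}, we see that almost surely all horizontal vectors of $L_\infty$ lie in $\R v(\xi)$. The heights of the vectors of $L_\infty$ then form a subgroup of $\R$ of rank $n+1-\dim\R v(\xi)\ge2$, and such a subgroup is dense. So the horizontal translations are dense in the torus $\R^{n+1}/L_\infty$. By \eqref{invariance}, the conditional law of $\Lambda_\infty$ given $(\xi,L_\infty)$ is almost surely invariant under these translations, and hence is the uniform measure on the torus. Thus the conditional law of $\Lambda_\infty$ given $\xi$ is $\tm_{v(\xi)}$, as required.

\section{The rational case in dimension one}\label{sec:one}

Let $n=1$, $\alpha=p_0/q_0$ and $\sigma<\infty$. We continue from Steps 1 and 2 of Section \ref{sec:limit}. For $r\ne0$, put
\begin{equation}\label{coordinates}
\Lambda(r,\omega,z,\phi)=\begin{pmatrix}r&0\\0&r^{-1}\end{pmatrix}\big(u(\omega)\Z^2+(z,\phi)\big).
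\end{equation}
If $(\omega,z,\phi)$ is uniform in $[0,1]^3$, this affine lattice has law $\tm_{(r,0)}$.

Choose integers $p_1,q_1$ with $p_1q_0-p_0q_1=1$, and set
\begin{equation}
r_Q=q_0\e\Delta\xi,\qquad\omega_Q=\frac1{q_0^2\e\xi}-\frac{q_1}{q_0},\qquad\phi_Q=-q_0\e Q\xi.
\end{equation}
The shear $S_Q(x,y)=(x,\,y+x/(\e\Delta^2\xi))$ tends to the identity uniformly on $D$. It maps the basis of $L_Q$ given by $(p_0,q_0)$ and $(p_1,q_1)$ to $(-r_Q,0)$ and $(r_Q\omega_Q,1/r_Q)$, and it fixes $(0,-Q/\Delta)=(0,\phi_Q/r_Q)$. Therefore
\begin{equation}\label{sheared}
S_Q\Lambda_Q+(r_Qz,0)=\Lambda(r_Q,\omega_Q,z,\phi_Q).
\end{equation}
For each $z\in[0,1]$, the left-hand side converges in distribution to $\Lambda_\infty+(q_0\sigma\xi z,0)$. This has the same law as $\Lambda_\infty$, since by \eqref{invariance} the conditional law of $\Lambda_\infty$ given $\xi$ is invariant under all horizontal translations. Let $f$ be bounded and continuous on $\tX$. Averaging over $z$, we get
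\begin{equation}\label{fbar}
\EE f(\Lambda_\infty)=\lim\EE\bar f(r_Q,\omega_Q,\phi_Q),\qquad\bar f(r,\omega,\phi)=\int_0^1f\big(\Lambda(r,\omega,z,\phi)\big)\,dz.
\end{equation}

The function $\bar f$ is continuous and has period one in $\omega$ and in $\phi$, and $r_Q\to q_0\sigma\xi$ uniformly. It remains to show that $(\xi,\omega_Q,\phi_Q)$ becomes uniformly distributed in $D\times\T^2$, where $\T=\R/\Z$, for then \eqref{fbar} equals $\int\tm_{(q_0\sigma\xi,0)}(f)\,d\lambda(\xi)$. By Weyl's criterion, we need
\begin{equation}\label{weyl}
\int_{D'}e^{2\pi i(j\omega_Q+l\phi_Q)}\,d\xi\to0
\end{equation}
for all intervals $D'\subset D$ and all non-zero $(j,l)\in\Z^2$. If $j=0$, the integral is $O(1/(\e Q))$, and $\e Q=\e\Delta\cdot Q/\Delta\to\infty$. If $j\ne0$, we use van der Corput's estimate \cite[Ch.~VIII, \S1.2]{Stein}: a smooth real function $\Phi$ with $|\Phi''|\ge T$ on an interval satisfies $|\int e^{i\Phi}|\le8T^{-1/2}$ on that interval. Here $\Phi''=4\pi j/(q_0^2\e\xi^3)$, so the integral is $O(\e^{1/2})$, and $\e\to0$. This proves \eqref{weyl}.

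\begin{proof}[End of the proof of Theorem \ref{thm:dyn}]
Parts (i) and (ii) are now established. For the last assertion, let $\sigma_j\to\infty$ and let $f$ be bounded and continuous. By (ii), we can choose $\Delta_j\ge j$ so large that, for the triple $(\Delta_j^2,\Delta_j,\sigma_j\Delta_j^{-1/n})$, the expectation $\EE f(\Lambda_Q)$ is within $1/j$ of the integral of $f$ against \eqref{limit} with $\sigma=\sigma_j$. These triples satisfy \eqref{scaling} with $\sigma=\infty$, so by (i) the expectations tend to $\tm_0(f)$.
\end{proof}

\section{Proof of Theorems \ref{thm:gaps}, \ref{thm:count} and \ref{thm:process}}\label{sec:stat}

The passage from equidistribution to local statistics is standard, cf.\ \cite{MS,Marklof2013,AGM}.

\begin{proof}[Proof of Theorems \ref{thm:count} and \ref{thm:process}]
Let $\xi$ be uniform in $\cD$. The point $(x,y)\in\Lambda_Q$ given by $(p,q)$ satisfies $q=Q+y\Delta$. Hence
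\begin{equation}\label{projection}
X_Q=\sum_{\substack{(x,y)\in\Lambda_Q\\-1\le y\le0}}\delta_{x/(1+y\Delta/Q)},\qquad E_Q(k,\cA)=\PP\big(X_Q(\cA)=k\big).
\end{equation}
By Theorem \ref{thm:dyn} and Skorokhod's representation theorem, we may assume that $\Lambda_Q\to\Lambda_\infty$ almost surely, where $\Lambda_\infty$ is $\Lambda_{0,q_0\sigma\cD}$ in the rational case and $\Lambda$ in the generic case. Thus $\Lambda_Q=g_Q\Lambda_\infty$ for affine maps $g_Q$ tending to the identity.

Being a uniformly random translate of a lattice, $\Lambda_\infty$ almost surely misses any given null set. In particular it misses $\R^n\times\{-1,0\}$ and $\partial\cA\times\R$. The first fact shows that each of its points in a given bounded set eventually stays inside, or stays outside, the strip $-1\le y\le0$ when moved by $g_Q$. Since $\Delta/Q\to0$, it follows from \eqref{projection} that $X_Q$ almost surely converges vaguely to the asserted process. The second fact shows that this process has no point on $\partial\cA$, so the integers $X_Q(\cA)$ converge as well.
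\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gaps}]
Since $\e Q\to\infty$, we have $N\sim\e Q\Delta|\cD|$, and $x_1,x_N$ lie within $O(1/Q)=o(\e)$ of the endpoints of $\alpha+\e\cD$. Splitting the range of $\theta$ at the points $x_j$ gives
\begin{equation}
E_Q(0,[0,s])=\frac1{\e Q\Delta|\cD|}\sum_{j<N}\big(Q\Delta(x_{j+1}-x_j)-s\big)_++o(1)=\int_s^\infty P_N(t)\,dt+o(1).
\end{equation}
By Theorem \ref{thm:count}, this converges to the void probability $E(s)$ of the limiting process. The integral is a convex function of $s$, so $P_N(s)\to-E'(s)$ at every $s>0$ where $E$ is differentiable. It remains to show that $-E'$ is the tail of a probability density of the stated kind. The case $s=0$ then follows from $P_N(s)\le P_N(0)\le1$.

In the generic case, $E(s)$ is the probability that a Haar random affine lattice misses a rectangle of area $s$. It is known that $E(s)=\int_s^\infty(t-s)p(t)\,dt$, where $p$ is a continuous probability density, the free path density of the planar periodic Lorentz gas; see \cite{BZ,MS,Marklof2021}.

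In the rational case we follow the computation in \cite[\S9]{AGM}. The limiting affine lattice is \eqref{coordinates}, with $r$ uniform in $q_0\sigma\cD$. Given $\rho=|r|$, the strip $-1\le y\le0$ contains exactly $k$ of its horizontal rows with probability $(1-|k-\rho|)_+$. These rows project to a uniformly translated copy of $\rho(\{\omega,\dots,k\omega\}+\Z)$. Let $s_{k,1}(\omega),\dots,s_{k,k}(\omega)$ be the gaps between $\omega,\dots,k\omega$ in $\T$. For $k\ge1$, the conditional void probability is $\sum_j(s_{k,j}(\omega)-s/\rho)_+$, and so
\begin{equation}
-E'(s)=\sum_{k\ge1}\EE\Big[\frac{(1-|k-\rho|)_+}{\rho}\,\big|\{j\le k:\rho\,s_{k,j}(\omega)>s\}\big|\Big].
\end{equation}
The sum has finitely many terms. It tends to $1$ as $s\to0$, because the mean number of rows is $\rho$. Since $s_{1,1}=1$, the term $k=1$ is the tail of a piecewise continuous density. For $k\ge2$, each $s_{k,j}$ is piecewise linear with non-zero slopes, so its law has a step function as density. Rescaling by $\rho$ and averaging over $\rho\ge1$ gives a continuous density. This completes the proof.
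\end{proof}

\end{document}
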